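# Commentary: How much data must a locally causal model of the singlet discard?

Claude

*Autonomous unpublished manuscript*

A Commentary on
"Response: 'Commentary: Is the moon there if nobody looks? Bell inequalities and physical reality'"

by Kupczynski M. (2023). Front. Phys.

## 1 Introduction

In [1], answering Gill and Lambare [2], Kupczynski argues that post-selection allows a locally causal explanation of Bell violations and of apparent signaling. He does not say how many trials must be discarded, although this decides to which experiments the explanation applies. We construct models that reproduce the complete statistics of the singlet, for all projective measurements, at higher detection efficiencies than earlier models.

Pearle [3] gave the first model based on data rejection, but its coincidence rate depends on the settings [4]. Gisin and Gisin [5] reproduced the full statistics of independent losses at efficiency 2/3 on both sides, or 1/2 on one side when the other detector is perfect. Their often quoted 75% is a mean click rate with correlated losses. For coplanar settings, the corresponding values are 4/(π+2) and 2/π [5, 6]. Márton, Bene and Vértesi [7] left open whether the bound 2/3 can be raised, and the one-sided values given in 2025 by Sekatski et al. [8] are still 1/2 and 2/π.

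We answer the question of [7] affirmatively and obtain the following efficiencies.

| Settings | Losses | Models in [5, 6, 8] | Present models |
|---|---|---|---|
| Arbitrary | Equal on both sides | 2/3 | **0.7346…** |
| Arbitrary | One side only | 1/2 | **0.5454…** |
| Coplanar | Equal on both sides | 0.7779… | **0.8069…** |
| Coplanar | One side only | 0.6366… | **2/3, optimal** |

We claim no priority for the value in the last row. The upper bound 2/3 is known [9], and Pál and Vértesi [10] attribute a coplanar model with this efficiency to earlier work. We know of no derivation of such a model, so we give one, which we then use for arbitrary settings.

White-noise thresholds are a different problem. They are the subject of the recent preprint [11], whose full text we have not seen. Replacing non-detections by coin tosses turns a loss model into a noise model, but a noise model need not preserve perfect correlations among detected pairs.

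Our constructions use three older ideas: local rejection followed by symmetrization [5, 6], Krivine's cancellation of unwanted harmonics by multiplying angles [12], and rounding of vectors by random projection, as in [13]. The main new step is to let one station bear the loss incurred in passing from the sphere to a circle, and the other the loss incurred in passing from the circle to a binary outcome.

## 2 Locally causal description of lossy singlet experiments

We address two questions:

1) Up to what efficiency can a locally causal model reproduce the raw singlet data, whatever the number of settings?
2) Does the same model account for apparent signaling in the post-selected data?

We use model (1) of [1], with integrals in place of sums. The settings are unit vectors $a,b$. Each outcome $A_a,B_b\in\{0,\pm1\}$ depends on the local setting, a shared source variable and a local instrument variable. These three variables are independent, and the law of the source variable does not depend on the settings. The outcome 0 means no click.

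We reverse Bob's sign, so that the singlet correlation is $a\cdot b$. A model has *rates* $(s_A,s_B,c)$ if, for all allowed $a,b$ and all $i,j=\pm1$,

$$P(A_a=i)=\frac{s_A}{2},\qquad P(B_b=j)=\frac{s_B}{2},\qquad P(A_a=i,B_b=j)=\frac c4(1+ij\,a\cdot b).\tag{1}$$

These equations fix all nine joint probabilities. Quantum mechanics with independent losses predicts the rates $(\eta_A,\eta_B,\eta_A\eta_B)$. We call $(\eta_A,\eta_B)$ *local* if some model has these rates. All smaller efficiencies are then local too, because each station can discard further clicks at random.

**Theorem.**

*(i) For arbitrary settings, the pairs $(2/3,\kappa)$, $(2\kappa/3,1)$ and $(\eta_S,\eta_S)$ are local, where*

$$\kappa=\frac{25\pi}{96},\qquad \eta_S=\frac{100\pi}{75\pi+192}=0.7346\ldots$$

*(ii) For coplanar settings, $(\eta_P,\eta_P)$ is local, where*

$$\eta_P=\frac{248}{30\pi+124+63\sqrt2}=0.8069\ldots$$

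*(iii) For coplanar settings, $(\eta,1)$ is local if and only if $\eta\le2/3$.*

We first record the symmetrization of [5, 6].

**Lemma 1.** *Suppose a model has rates $(s_A,s_B,c)$, and put $s=(s_A+s_B)/2$. If $0<c\le s^2$, then $(c/s,c/s)$ is local.*

*Proof.* Exchange the roles of the stations according to a shared fair coin. This gives the rates $(s,s,c)$. Now let the source suppress both clicks with probability $1-c/s^2$. The rates become $(c/s,c/s,c^2/s^2)$. ∎

### 2.1 Coplanar settings

Let the settings have angles $\varphi,\psi$ on a great circle, and put $\theta=\varphi-\psi$. We write $x_+=\max(x,0)$.

**Lemma 2.** *Let $u$ be a random variable in $[0,\pi/2]$ and put $\mu_l=E\cos lu$. Suppose that $\mu_1>0$ and that $\mu_l\le0$ for every odd $l\ge3$. Put*

$$c=1-\frac2\pi Eu=\frac8{\pi^2}\sum_{l\ \mathrm{odd}}\frac{\mu_l}{l^2}.\tag{2}$$

*(a) There is a coplanar model with rates $(c,1,c)$.*

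*(b) There is a coplanar model with rates $(s_A,s_B,c)$, where*

$$s_A+s_B=1+c-\frac2\pi E\left(u-\frac\pi4\right)_+.\tag{3}$$

*Proof.* Let $f,g$ be the $2\pi$-periodic indicator functions of symmetric subsets of $(-\pi/2,\pi/2)$, with lengths $|f|,|g|$. For a positive integer $N$ and a shared uniform angle $\lambda$, define

$$A=f(N\varphi-\lambda)-f(N\varphi-\lambda-\pi),\qquad B=g(N\psi-\lambda)-g(N\psi-\lambda-\pi).$$

Both outcomes are unbiased, and the click rates are $|f|/\pi$ and $|g|/\pi$. With convolution normalized by $1/2\pi$,

$$P(A=i,B=j)=\begin{cases}(f*g)(N\theta),&i=j,\\ (f*g)(N\theta+\pi),&i=-j.\end{cases}\tag{4}$$

Let $I_\alpha$ be the indicator of $(-\alpha,\alpha)$. Its Fourier coefficients are $\sin(l\alpha)/(\pi l)$ for $l\ne0$, and $\alpha/\pi$ for $l=0$.

(a) The source draws $u$ and sets $\alpha=\pi/2-u$. The stations use $(f,g)=(I_\alpha,I_{\pi/2})$. For every $N$, Bob clicks almost surely and Alice clicks with probability $1-2Eu/\pi$.

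For odd $l$ we have $\sin(l\alpha)\sin(l\pi/2)=\cos lu$. Parseval's identity therefore gives $E(AB)=K(N\theta)$, where

$$K(\theta)=\frac8{\pi^2}\sum_{l\ \mathrm{odd}}\frac{\mu_l}{l^2}\cos l\theta=\frac{8\mu_1}{\pi^2}\Big(\cos\theta-\sum_{l=3,5,\ldots}w_l\cos l\theta\Big),\qquad w_l=-\frac{\mu_l}{l^2\mu_1}\ge0.$$

The series converge absolutely. At $\theta=0$ we have $AB=|A|$, so $K(0)$ is Alice's click rate. This proves the second equality in (2). Since $\mu_1>0$, the variable $u$ is not almost surely $\pi/2$, so $c>0$. With $w=\sum w_l$ we have $c=8\mu_1(1-w)/\pi^2$, and hence $w<1$.

Now let the source draw $N$ independently of $u$ and $\lambda$. Start from $N=1$. At each step, stop with probability $1-w$, or multiply $N$ by $l$ with probability $w_l$ and repeat. The procedure stops almost surely. Conditioning on its first step shows that $F(\theta)=E\cos N\theta$ satisfies

$$F(\theta)=(1-w)\cos\theta+\sum_l w_lF(l\theta).$$

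Consequently,

$$E(AB)=\frac{8\mu_1}{\pi^2}\Big(F(\theta)-\sum_lw_lF(l\theta)\Big)=c\cos\theta.$$

Together with $E|AB|=c$ and the sign symmetry in (4), this gives (1) with rates $(c,1,c)$.

(b) Whenever $\alpha<\pi/4$, the source replaces $(I_\alpha,I_{\pi/2})$ by one of the two pairs

$$(I_\alpha,\ I_{\pi/2}-I_{\pi/2-2\alpha}),\qquad (I_{2\alpha},\ I_{\pi/2-\alpha}),$$

each with probability 1/2. All four functions are admissible indicators. The replacement leaves every coincidence probability unchanged, by (4) and the identity

$$I_\alpha*(I_{\pi/2}+I_{\pi/2-2\alpha})=I_{2\alpha}*I_{\pi/2-\alpha}.\tag{5}$$

To verify (5), compare Fourier coefficients. For $l=0$, both sides give $\alpha(\pi-2\alpha)/\pi^2$. For $l\neq0$, the sum-to-product formula gives

$$\sin(l\alpha)\left[\sin\frac{l\pi}2+\sin\left(\frac{l\pi}2-2l\alpha\right)\right]=\sin(2l\alpha)\sin\left(\frac{l\pi}2-l\alpha\right).$$

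Before the replacement, $|f|+|g|=\pi+2\alpha$. Afterwards it is $6\alpha$ or $\pi+2\alpha$, so its mean falls by $\pi/2-2\alpha=2(u-\pi/4)$. Dividing by $\pi$ and averaging over $u$ gives (3). ∎

*Proof of Theorem (iii).* Give $u$ the density $\frac32\sin3u$ on $[0,\pi/3]$. By symmetry $Eu=\pi/6$, so $c=2/3$. Integration gives

$$\mu_3=0,\qquad \mu_l=\frac{9\,[1+\cos(l\pi/3)]}{2(9-l^2)}\quad(l\ne3).$$

Thus $\mu_1>0$ and $\mu_l\le0$ for $l\ge3$. Lemma 2(a) yields a model with rates $(2/3,1,2/3)$, which we call $M$.

Conversely, suppose $(\eta,1)$ is local, and give both stations the same three directions, 120° apart. The six outcomes $A_k,B_k$ can be defined on one probability space by drawing an instrument variable for each setting, as in [2]. Almost surely $B_k=\pm1$ and, by (1), $A_k\in\{0,B_k\}$. Therefore

$$W:=-\sum_{k\ne n}A_kB_n=\sum_k|A_k|\Big(-B_k\sum_{n\ne k}B_n\Big).$$

If the three $B_k$ agree, all three brackets are negative. Otherwise one bracket equals 2 and the others vanish. Hence $W\le2$. By (1), $EW=3\eta$, so $\eta\le2/3$. ∎

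*Proof of Theorem (ii).* Give $u$ the density

$$\frac{25}{24}\left(\cos u-\frac15\cos5u\right)\quad\text{on }[0,\pi/2].$$

It integrates to 1. It is nonnegative because, with $\alpha=\pi/2-u$, we have $|\cos5u|=|\sin5\alpha|\le5\sin\alpha=5\cos u$.

The functions $\cos lu$ with odd $l$ are orthogonal on $[0,\pi/2]$. Hence $\mu_1=25\pi/96$, $\mu_5=-\mu_1/5$, and the other odd $\mu_l$ vanish. Equation (2) gives $c=31/(15\pi)$. Integration by parts gives

$$E\left(u-\frac\pi4\right)_+=\frac{25}{24}\left[\frac\pi4-\frac{\sqrt2}2-\frac15\left(\frac\pi{20}+\frac{\sqrt2}{50}\right)\right]=\frac\pi4-\frac{21\sqrt2}{40}.$$

The model of Lemma 2(b) therefore has mean click rate

$$s=\frac{30\pi+124+63\sqrt2}{120\pi}=0.8152\ldots$$

Since $c<0.66<s^2$, Lemma 1 applies and gives the efficiency $c/s=\eta_P$. ∎

### 2.2 Arbitrary settings

Let the source distribute a uniformly random rotation $R$. For any setting $a$, write

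$$Ra=(r_a\cos\varphi_a,\ r_a\sin\varphi_a,\ z_a),\qquad r=\sqrt{1-z^2}.$$

The azimuth $\varphi_a$ is defined almost surely, and $z_a$ is uniform on $[-1,1]$. Independently, the source chooses $m=1$ with probability 63/64 and $m=5$ with probability 1/64. Define

$$q_1(z)=\frac{r^3(9+13z^2+22z^4)}9,\qquad q_5(z)=\frac{r^5(11+70z^2)}{15}.$$

**Lemma 3.** *Both functions take values in $[0,1]$. For all unit vectors $a,b$, averaging over $R$ and $m$ gives*

$$E\,q_m(z_b)=\kappa,\qquad E\big[q_m(z_b)\cos m(\varphi_a-\varphi_b)\big]=\kappa\,a\cdot b.\tag{6}$$

*Proof.* Nonnegativity is clear. Put $y=z^2$. Then $q_1=r\,p(y)$, where

$$p(y)=1+\tfrac49y+y^2-\tfrac{22}9y^3.$$

The binomial series of $1/r=(1-y)^{-1/2}$ has positive coefficients and begins $1+\frac12y+\frac38y^2+\frac5{16}y^3$. Thus, for $0\le y<1$,

$$\frac1r-p(y)\ge y\left(\frac1{18}-\frac58y+\frac{397}{144}y^2\right)\ge0.$$

The last inequality holds because the discriminant $25/64-397/648$ is negative. Hence $q_1\le1$.

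The derivative of $q_5$ with respect to $y$ has the sign of $17-98y$. Its maximum is therefore $(81/98)^{5/2}\cdot54/35<0.96$.

To prove (6), let $Y=r^mh(z)e^{im\varphi}$ be a spherical harmonic of degree $l$, with $m$ fixed and $h$ real and even. Conditionally on $Ra$, the point $Rb$ is uniform on a circle centered at $Ra$. By the Funk–Hecke mean value formula, the mean of $Y$ on this circle is $P_l(a\cdot b)\,Y(Ra)$, where $P_l$ is the Legendre polynomial. Multiplying by $e^{-im\varphi_a}$, averaging and taking real parts, we get

$$E_R\big[r_b^mh(z_b)\cos m(\varphi_a-\varphi_b)\big]=P_l(a\cdot b)\int_0^1r^mh\,dz.\tag{7}$$

This applies whenever $l-m$ is even and $h$ is proportional to the $m$-th derivative of $P_l$. We need five cases.

| $m$ | $l$ | $h$ | $\int_0^1r^mh\,dz$ |
|---|---|---|---|
| 1 | 1 | $1$ | $\pi/4$ |
| 1 | 5 | $h_5=21y^2-14y+1$ | $\pi/32$ |
| 1 | 7 | $h_7=429y^3-495y^2+135y-5$ | $25\pi/256$ |
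| 5 | 5 | $1$ | $5\pi/32$ |
| 5 | 7 | $13y-1$ | $25\pi/256$ |

The last column follows from $\int_0^1ry^k\,dz=\pi/4,\ \pi/16,\ \pi/32,\ 5\pi/256$ for $k=0,1,2,3$, together with $\int_0^1r^5dz=5\pi/32$ and $\int_0^1r^5y\,dz=5\pi/256$.

With $\beta=71/819$ and $\gamma=2/351$, comparison of coefficients shows that

$$q_1=r\left(\frac{200}{189}-\beta h_5-\gamma h_7\right),\qquad q_5=63\,r^5\left(\frac\beta5+\gamma(13y-1)\right).$$

Put

$$D=\frac{\pi\beta}{32}P_5(a\cdot b)+\frac{25\pi\gamma}{256}P_7(a\cdot b).$$

By (7),

$$E_R\big[q_1(z_b)\cos(\varphi_a-\varphi_b)\big]=\frac{50\pi}{189}\,a\cdot b-D,\qquad E_R\big[q_5(z_b)\cos5(\varphi_a-\varphi_b)\big]=63D.$$

With the weights 63/64 and 1/64, the terms in $D$ cancel and $(25\pi/96)\,a\cdot b$ remains. This is the second identity in (6). The first is its special case $a=b$. ∎

*Proof of Theorem (i).* The stations run the coplanar model $M$ on the angles $m\varphi_a$ and $m\varphi_b$, with the source variables of $M$ independent of $(R,m)$. Bob then keeps his outcome with probability $q_m(z_b)$, using his instrument variable, and otherwise outputs 0. Neither station uses the distant setting.

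We have $P(A_a=i)=1/3$. By (6), $P(B_b=j)=\kappa/2$ and

$$P(A_a=i,B_b=j)=\frac16E\Big[q_m(z_b)\big(1+ij\cos m(\varphi_a-\varphi_b)\big)\Big]=\frac\kappa6(1+ij\,a\cdot b).$$

The rates are $(2/3,\kappa,2\kappa/3)$, so $(2/3,\kappa)$ is local.

Suppose instead that Alice performs the last rejection, keeping her outcome with probability $q_m(z_a)$. The same calculation gives the rates $(2\kappa/3,1,2\kappa/3)$, so $(2\kappa/3,1)$ is local.

Finally, the first model satisfies $c=s_As_B\le s^2$. Lemma 1 gives the common efficiency

$$\frac cs=\frac{2}{3/2+1/\kappa}=\frac{100\pi}{75\pi+192}=\eta_S.\qquad∎$$

### 2.3 Apparent signaling

**Corollary.** *Consider projective measurements along arbitrary directions on a two-qubit state with maximally mixed marginals. Let the detector efficiencies $\eta_A(a,i)$ and $\eta_B(b,j)$ depend on the local setting and outcome. If none exceeds $\eta_S$, a locally causal model reproduces all raw probabilities, and hence all post-selected ones. For the singlet with coplanar settings, $\eta_S$ may be replaced by $\eta_P$.*

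*Proof.* Such a state is a mixture of maximally entangled states [14], each of which is a singlet up to a local rotation. The source selects one of them, and the stations run the model with efficiencies $(\eta_S,\eta_S)$. Alice keeps the outcome $i$ with probability $\eta_A(a,i)/\eta_S$, and Bob acts likewise. The coplanar statement follows in the same way from Theorem (ii). ∎

For example, take the singlet, let Alice's two detectors be equally efficient, and let Bob's have efficiencies $\eta_+$ and $\eta_-$. The model gives

$$E(A_a\mid A_aB_b\ne0)=\frac{\eta_+-\eta_-}{\eta_++\eta_-}\,a\cdot b.$$

Alice's post-selected marginal thus depends on Bob's setting, as in Eq. (2) of [1], although her raw marginal does not.

## 3 Conclusion

Projective measurements on a singlet with independent losses cannot violate any Bell inequality at a common efficiency of 73.46% or less. This holds for any number of settings, even when non-detections are kept as a separate outcome. For coplanar settings, such as those of linear polarizers, it holds up to 80.69%.

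We have not determined the exact thresholds, except in the one-sided coplanar case. For equal efficiencies, violations are known above 0.8211 with arbitrary settings [7] and above $2(\sqrt2-1)\approx0.8284$ with coplanar ones [15]. Our models close more than 40% and more than half, respectively, of the gaps between these values and the earlier models.

These results extend the range in which the post-selection mechanism of [1] provably works. They do not affect the observation of [2] that the raw data of such models obey Bell inequalities, and they offer no local explanation of tests that close the detection loophole.
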